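\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[nameinlink,capitalize]{cleveref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\cube}[1]{\{\pm1\}^{#1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\AC}{\mathsf{AC}^0}
\let\eps\epsilon
\let\phi\varphi
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\pr}{\mathbb{P}}
\DeclareMathOperator{\poly}{poly}
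\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\opt}{opt}
\newcommand{\Eh}{\widehat{\mathbb{E}}}

\title{Learning Circuits with Majority Gates \\ from Contaminated Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Constant-depth circuits with polylogarithmically many majority gates have been known since 2002 to be learnable in quasipolynomial time from uniform random examples. We show that they remain learnable when an adversary rewrites an $\eta$ fraction of the examples, covariates included. For any constant, or even inverse-polylogarithmic, $\gamma>0$ we obtain error $(2+\gamma)\eta+\eps$, and error $(1+\gamma)\opt+\eps$ in the agnostic model. The running time is quasipolynomial in both the circuit size and $1/\eps$. Earlier algorithms with such error take time exponential in a power of $1/\eps$, even for a single majority gate.

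The result follows from a general theorem: approximation by low-degree \emph{rational functions} suffices for robust learning, where earlier methods need approximation by polynomials. The main step constructs, for any weighting of the hypercube, a quasipolynomial-size set of features whose span contains an approximate reciprocal of every positive polynomial of low degree and bounded range.
\end{abstract}

\section{Introduction}

Two classical results mark what can be learned in quasipolynomial time from uniform random examples. Linial, Mansour and Nisan \cite{LMN93} learned constant-depth circuits ($\AC$). Jackson, Klivans and Servedio \cite{JKS02} went further and learned $\AC$ circuits that also contain polylogarithmically many majority gates.

The first result is now known to be robust. It survives adversarial labels \cite{KKMS08} and, as Klivans, Stavropoulos and Vasilyan \cite{KSV24} showed, adversarial changes to labels and covariates together. No comparable statement was known for the second. These robust algorithms rely on approximating the target by a polynomial, and one majority gate already requires degree $(1/\eps)^{\Omega(1)}$. At noise rate $\eta=d^{-0.1}$, for example, they need time $\exp(d^{\Omega(1)})$ to reach error $O(\eta)$.

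In this paper we make the second result robust. We use a model that contains both the nasty noise of \cite{BEK02} (the case $\opt(\C)=0$) and agnostic learning (the case $\eta=0$).

\begin{definition}[Contaminated samples]\label{def:model}
Let $\D$ be a distribution over $\cube d\times\cube{}$ whose marginal on $\cube d$ is uniform. An \emph{$\eta$-contaminated sample} of size $N$ is formed by drawing $N$ independent examples from $\D$ and letting an adversary, who sees all of them, replace at most $\eta N$ by arbitrary labeled examples. We write $\err(h)=\pr_{(\x,y)\sim\D}[h(\x)\ne y]$ and $\opt(\C)=\min_{f\in\C}\err(f)$. The learner is told neither $\eta$ nor $\opt(\C)$.
\end{definition}

\begin{theorem}\label{thm:circuits}
Let $\C$ be the class of circuits of size $s\ge d$ and depth $\ell$ that consist of AND, OR and NOT gates and at most $m$ majority gates, where $m\ge1$. For all $\eps,\gamma,\delta\in(0,1)$ there is an algorithm that, given an $\eta$-contaminated sample, outputs with probability $1-\delta$ a hypothesis $h$ with
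\[
\err(h)\le(1+\gamma)\opt(\C)+(2+\gamma)\eta+\eps .
\]
Its running time and sample complexity are $\exp\big((m\log(s/\eps))^{O(\ell^2)}/\gamma^{O(1)}\big)\cdot\poly(\log(1/\delta))$.
\end{theorem}

The majority gates may be anywhere in the circuit. They may be replaced by threshold gates with quasipolynomial integer weights, or with arbitrary real weights if they read only input variables (\cref{sec:circuits}). Up to $\gamma$, the term $2\eta$ is the one obtained for plain $\AC$ in \cite{KSV24}. The slack in $(1+\gamma)\opt(\C)$ is needed under standard assumptions. The parity of $n$ bits, for odd $n$, has correlation $\Theta(1/\sqrt n)$ in absolute value with their majority, so error $\opt(\C)+\eps$ in time quasipolynomial in $d/\eps$ would give a quasipolynomial-time algorithm for noisy parity \cite{KKMS08}.

\cref{thm:circuits} is a consequence of a general statement about rational functions.

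\begin{definition}[Bounded rational functions]\label{def:rational}
$\Rat_r$ is the set of functions $F=a/b$ on $\cube d$, where $a$ and $b$ are real polynomials of degree at most $r$ that satisfy $|a(\x)|\le b(\x)$ and $1\le b(\x)\le2^r$ for all $\x\in\cube d$. We write $\opt_r=\min_{F\in\Rat_r}\E_\D[(1-yF(\x))/2]$.
\end{definition}

\begin{theorem}\label{thm:general}
For every integer $r\ge1$ and all $\eps,\gamma,\delta\in(0,1)$ there is an algorithm that, given an $\eta$-contaminated sample, outputs with probability $1-\delta$ a hypothesis $h$ with
\[
\err(h)\le(1+\gamma)\opt_r+(2+\gamma)\eta+\eps .
\]
Its running time and sample complexity are $\exp\big(\poly(r,\log(d/\eps),1/\gamma)\big)\cdot\poly(\log(1/\delta))$.
\end{theorem}

The theorem also applies to polynomial threshold functions (PTFs) over Gaussian space, with no restriction on their coefficients.

\begin{corollary}\label{cor:gaussian}
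Let the marginal of $\D$ be $\mathcal N(0,I_d)$, and let $\C$ be the class of Boolean functions of $m$ PTFs of degree $r$. The guarantee of \cref{thm:circuits} can be achieved in time $\exp\big(\poly(m,r,\log(d/\eps),1/\gamma)\big)\cdot\poly(\log(1/\delta))$.
\end{corollary}

Earlier work falls into two groups. The first obtains optimal error with an exponential dependence on $1/\eps$. Gopalan and Servedio \cite{GS10} agnostically learn $\AC$ with few threshold gates for constant $\eps$. Polynomial approximators are known to suffice for error $2\eta+\eps$ under contamination \cite{KSTV25}, and for error $\eta+\eps$ with randomized hypotheses \cite{Bla26,KSTV26}. Together with the recent sensitivity bound for PTFs \cite{Ope26}, this gives time $d^{\poly(r/\eps)}$ for degree-$r$ PTFs. To reach error $O(\eta)$, these methods take time exponential in $\poly(1/\eta)$, whereas ours is exponential in $\poly(\log(1/\eta))$.

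The second group runs in polynomial time but treats geometric classes. For continuous marginals there are constant-factor approximations and approximation schemes for halfspaces \cite{ABL17,Dan15,DKS18}, approximations for functions of a few halfspaces \cite{DKM26}, and error $O(\eta^{1-c})$ for Gaussian PTFs of constant degree \cite{DKKLZ24}. On the hypercube, error $\eta^{\Omega(1)}$ for one halfspace was obtained only recently \cite{CKSV25}. We do not match these running times. We also leave open the case of arbitrary weights in threshold gates that do not read the inputs directly.

\paragraph{Proof Overview.}
By boosting, it suffices to find a weak hypothesis under a reweighting $q$ of the sample. When $\eta$ is small, $q$ may be concentrated very close to the decision boundary, where low-degree polynomials are of no use. We therefore let the features depend on where $q$ is concentrated.

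Given oracle access to a weight function $\nu$ on the hypercube, we build quasipolynomially many features with the following property. For each denominator $b$, their span contains a function $\sigma$ for which $(1-b\sigma)^2$ has small mean under $\nu$. Since $|a/b|\le1$,
\begin{equation}\label{eq:sandwich}
|a/b-a\sigma|\le|1-b\sigma|\qquad\text{at every point of }\cube d .
\end{equation}
This inequality plays the role of the sandwiching polynomials in \cite{KSV24}. In particular, it holds at the adversary's points.

The features are built in two steps. On a cube of polylogarithmic dimension $t$, multiplication by $b$ maps the polynomials of degree $j-r$ into those of degree $j$. If $j$ is near $t/2$ and $r\ll\sqrt t$, the two spaces have nearly the same dimension. So their reproducing kernels nearly agree, and dividing the smaller kernel by $b$ gives an approximate reciprocal (\cref{sec:local}). We then average over random $t$-dimensional cubes inside $\cube d$. The averaged reciprocal lies near the top eigenspace of an operator that is dominated by a rapidly mixing walk, and we can sample features that approximately span this eigenspace (\cref{sec:global}).

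It remains to find the right $\nu$. We filter $q$ until it is dominated by $\nu$ on squares of the features. If little mass is removed, \eqref{eq:sandwich} yields a weak hypothesis. Otherwise we raise $\nu$ where mass was removed and start again. If this goes on for too many rounds, we have found a set that is rare under the uniform distribution but heavy under $q$, and we discard the examples in it (\cref{sec:outliers}).

Several ingredients are borrowed. Dimension counting near degree $t/2$ goes back to \cite{Smo87,ABFR94}. To our understanding, filtering a weighted $L^2$ space of the cube by degree is also the starting point of \cite{Ope26}, although we use no result from that paper. Our choice of weights is a variant of Forster's scaling \cite{For02}, and the random cubes come from Peres's argument for noise stability \cite{Per04}. Taking powers of a noisy walk to control its top eigenspace is standard \cite{ABS15}. The filter follows \cite{DKS18,GSSV24,KSV24}, the update of $\nu$ is a dense-model argument as in \cite{TTV09}, and the boosting follows \cite{KK09,Fel10}. Boosting was combined with outlier removal in \cite{KLS09}. The rational approximation of circuits is due to \cite{New64,BRS95,Bei94}. What is new is the construction in \cref{sec:local,sec:global} and its use for learning.

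\section{Notation}

We assume $d\ge2$. Let $U$ be the uniform distribution on $\cube d$. Expectations without a subscript are under $U$. For functions on $\cube d$, so are the inner product $\langle\cdot,\cdot\rangle$ and the norm $\|\cdot\|$. For a positive function $\nu$ we write $\E_\nu[g]=\E[\nu g]/\E[\nu]$. Vectors carry the Euclidean norm $\|\cdot\|_2$, and $\preceq$ is the positive semidefinite order. Samples are multisets. The size of a constant-depth circuit is its number of wires. Parameters are taken to be rational, after decreasing accuracies by a constant factor if necessary, so that arithmetic can be done exactly.

If $\mathcal H$ is a space of functions on a finite set with positive weights $\mu$, its \emph{reproducing kernel} is $K(z,z')=\sum_ie_i(z)e_i(z')$, where $(e_i)$ is any basis of $\mathcal H$ that is orthonormal for $\sum_z\mu(z)f(z)g(z)$. Passing to a subspace can only decrease $K(z,z)$. If the vector $\chi(z)$ lists an arbitrary basis, then $K(z,z')=\chi(z)^\top\big(\sum_u\mu(u)\chi(u)\chi(u)^\top\big)^{-1}\chi(z')$.

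\section{Inverting Polynomials on a Small Cube}\label{sec:local}

In this section, sums over $z$ range over $\cube t$, and functions on $\cube t$ are identified with vectors. The point of the following lemma is that the matrix $\kappa$ does not depend on $b$.

\begin{lemma}[Local reciprocals]\label{lem:local}
Let $r\ge1$ be an integer, $V\ge1$ and $\alpha,\zeta\in(0,1)$. There are an integer $t=O\big((r/\alpha)^2\log\frac{2rV}{\alpha\zeta}\big)$ and a deterministic algorithm with the following property. Given $\nu:\cube t\to[1,V]$, it outputs a symmetric $2^t\times2^t$ matrix $\kappa$ with zero diagonal and entries in $[0,1]$. For every polynomial $b$ of degree at most $r$ with $1\le b\le2^r$, there is $\sigma:\cube t\to\R$ such that:
\begin{enumerate}
\item $0\le b\sigma\le1$ and $\sum_z\nu(z)\big(1-b(z)\sigma(z)\big)\le3\alpha\sum_z\nu(z)$;
\item $\big(\sum_zg(z)\sigma(z)\big)^2\le\zeta^2\,2^t\,\big(g^\top g+g^\top\kappa g\big)$ for every $g:\cube t\to\R$.
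\end{enumerate}
The algorithm takes time $2^{O(t)}$ and accesses $\nu$ only by comparing its values with numbers it has computed.
\end{lemma}

Let $\Pol_j$ be the space of polynomials of degree at most $j$ on $\cube t$, and let $D_j$ be its dimension. For a large absolute constant $C$, put
\[
H=\lceil6V/\zeta^2\rceil,\qquad\Lambda=\lceil\ln(3rH/\alpha)\rceil,\qquad t=\lceil C\Lambda r^2/\alpha^2\rceil,\qquad J=\lfloor t/2-\sqrt{\Lambda t}\rfloor .
\]
We use a range of degrees ending at $J$, and give degree $j$ the coefficient $c_j=H(1+\alpha/r)^{J-j}$.

\begin{claim}
There is $J_0$ with $r\le J_0<J$ such that
\begin{equation}\label{eq:levels}
2V2^t\le\sum_{j=J_0}^Jc_jD_j\le6V2^t\qquad\text{and}\qquad\sum_{j=J-r+1}^Jc_jD_j\le\alpha2^t .
\end{equation}
\end{claim}

\begin{proof}
Hoeffding's inequality gives $D_J\le e^{-2\Lambda}2^t$, and $c_j\le3H$ for $j>J-r$. This proves the second bound.

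Now let $j=J-\lceil\sqrt{\Lambda t}\rceil$, so that $j\ge t/2-3\sqrt{\Lambda t}\ge r$. The binary entropy of $p$ is at least $4p(1-p)$, so $D_j\ge\binom tj\ge2^{t-36\Lambda}/(t+1)$. Also $c_j\ge H2^{(\alpha/r)\sqrt{\Lambda t}}\ge H2^{\sqrt C\Lambda}$ and $t+1\le(C+2)e^{3\Lambda}$. For large $C$ it follows that $c_jD_j\ge H2^t\ge2V2^t$.

Let $J_0\ge j$ be the largest index for which the lower bound in \eqref{eq:levels} holds. The second bound shows that $J_0<J$. By maximality, the terms above $J_0$ sum to less than $2V2^t$, and the remaining term satisfies $c_{J_0}D_{J_0}\le2c_{J_0+1}D_{J_0+1}<4V2^t$.
\end{proof}

From now on, sums over $j$ range over $J_0\le j\le J$ unless stated otherwise. Let $\chi_j(z)$ be the vector of monomials of degree at most $j$, so that $\sum_z\chi_j(z)\chi_j(z)^\top=2^tI$. For $w:\cube t\to(0,1]$, let $K_j$ be the reproducing kernel of $\Pol_j$ for the weights $\mu_j=w+4^{-j}$. That is,
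\[
K_j(z,z')=\chi_j(z)^\top\big(G_j+4^{-j}2^tI\big)^{-1}\chi_j(z'),\qquad G_j=\sum_zw(z)\chi_j(z)\chi_j(z)^\top .
\]
Define $\lambda(z)=w(z)\sum_jc_jK_j(z,z)$.

\begin{claim}
In time $2^{O(t)}$ one can find $w$ such that $\nu\le\lambda\le2\nu$ everywhere.
\end{claim}

\begin{proof}
Start with $w\equiv1$. Then $K_j(z,z)\ge D_j/2^{t+1}$, so $\lambda\ge V\ge\nu$ by \eqref{eq:levels}. While some $z$ has $\lambda(z)>2\nu(z)$, halve $w(z)$. This decreases every $G_j$, so no diagonal value of any $K_j$ decreases. Hence $\lambda(z)$ drops by a factor of at most two, $\lambda$ does not drop elsewhere, and $\lambda\ge\nu$ is preserved.

At all times $K_j(z,z)\le4^jD_j/2^t$, so $1\le\lambda(z)\le6V4^tw(z)$. Thus each weight is halved $O(t+\log V)=O(t)$ times.
\end{proof}

Fix this $w$ and define
\[
\tilde\kappa(z,z')=H\cdot\frac{w(z)w(z')}{\lambda(z)\lambda(z')}\sum_jc_jK_j(z,z')^2 .
\]
The entries of $\tilde\kappa$ are nonnegative, and $\tilde\kappa$ is positive semidefinite by the Schur product theorem. Since $c_j\ge H$,
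\[
\tilde\kappa(z,z)\le\lambda(z)^{-2}\sum_j\big(c_jw(z)K_j(z,z)\big)^2\le1 .
\]
So all entries lie in $[0,1]$. The algorithm outputs the matrix $\kappa$ obtained by setting the diagonal of $\tilde\kappa$ to zero.

Now fix $b$. Let $K'_j$ be the reproducing kernel of the subspace $b\,\Pol_{j-r}\subseteq\Pol_j$, again for the weights $\mu_j$, and put
\[
\sigma(z)=\frac{w(z)}{b(z)\lambda(z)}\sum_jc_jK'_j(z,z).
\]
Since $0\le K'_j(z,z)\le K_j(z,z)$, we have $0\le b\sigma\le1$. The next two claims complete the proof of \cref{lem:local}.

\begin{claim}
$\sum_z\nu(1-b\sigma)\le3\alpha\sum_z\nu$.
\end{claim}

\begin{proof}
For $0\le j\le J$ let $m_j=\sum_zw(z)K_j(z,z)=\tr G_j(G_j+4^{-j}2^tI)^{-1}$, so that $0\le m_j\le D_j$. Using the basis $b\chi_{j-r}$, we have $\sum_zw(z)K_j'(z,z)=\tr X(X+Y)^{-1}$, where
\[
X=\sum_zw\,b^2\chi_{j-r}\chi_{j-r}^\top\succeq G_{j-r},\qquad Y=4^{-j}\sum_zb^2\chi_{j-r}\chi_{j-r}^\top\preceq4^{-(j-r)}2^tI .
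\]
The quantity $\tr X(X+Y)^{-1}$ is nonincreasing in $Y$. It equals $D_{j-r}-\tr Y(X+Y)^{-1}$, so it is nondecreasing in $X$. Therefore $\sum_zw(z)K'_j(z,z)\ge m_{j-r}$.

Using $\nu\le\lambda$, and then $c_j-c_{j+r}\le\alpha c_j$, we obtain
\[
\sum_z\nu(1-b\sigma)\le\sum_z\lambda(1-b\sigma)\le\sum_jc_j(m_j-m_{j-r})\le\alpha\sum_jc_jm_j+\sum_{j=J-r+1}^Jc_jm_j .
\]
The first term on the right equals $\alpha\sum_z\lambda\le2\alpha\sum_z\nu$. By \eqref{eq:levels}, the second is at most $\alpha2^t\le\alpha\sum_z\nu$.
\end{proof}

\begin{claim}
$\big(\sum_zg\sigma\big)^2\le\zeta^22^t\big(g^\top g+g^\top\kappa g\big)$ for every $g$.
\end{claim}

\begin{proof}
Let $u=gw/\lambda$. Equip $\Pol_j$ with the inner product given by $\mu_j$, and let $B_j$ be the self-adjoint operator on $\Pol_j$ whose bilinear form is $(p,p')\mapsto\sum_zu(z)p(z)p'(z)$. Expanding in an orthonormal basis gives
\[
\|B_j\|_{\mathrm{HS}}^2=\sum_{z,z'}u(z)u(z')K_j(z,z')^2,\qquad\text{hence}\qquad\sum_jc_j\|B_j\|^2_{\mathrm{HS}}=\frac{g^\top\tilde\kappa g}H .
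\]
Let $(e_i)$ be an orthonormal basis of $b\,\Pol_{j-r}$. Each $e_i/b$ belongs to $\Pol_j$, and its norm is at most one because $b\ge1$. So
\[
\Big|\sum_zu(z)\frac{K'_j(z,z)}{b(z)}\Big|=\Big|\sum_i\langle e_i/b,B_je_i\rangle_{\mu_j}\Big|\le\sum_i\|B_je_i\|_{\mu_j}\le\sqrt{D_j}\,\|B_j\|_{\mathrm{HS}} .
\]
Multiply by $c_j$, sum over $j$, and apply the Cauchy--Schwarz inequality and \eqref{eq:levels}:
\[
\Big(\sum_zg\sigma\Big)^2\le\Big(\sum_jc_jD_j\Big)\Big(\sum_jc_j\|B_j\|^2_{\mathrm{HS}}\Big)\le\frac{6V2^t}H\,g^\top\tilde\kappa g .
\]
Finally, $6V/H\le\zeta^2$ and $g^\top\tilde\kappa g\le g^\top g+g^\top\kappa g$.
\end{proof}

\section{Building the Features}\label{sec:global}

We now pass to $\cube d$, where we cannot afford to read all of $\nu$.

\begin{lemma}[Features]\label{lem:features}
Let $r\ge1$ be an integer, $V\ge1$ and $\alpha,\tau\in(0,1)$. There is $M=\exp\big(\poly(r,\log(2V),1/\alpha,\log d)\big)/\tau$ such that, given oracle access to $\nu:\cube d\to[1,V]$, one can sample functions $\phi_1,\dots,\phi_M:\cube d\to[0,1]$ with the following property. For each fixed polynomial $b$ of degree at most $r$ with $1\le b\le2^r$, with probability at least $1-\tau$ there is $\tilde\sigma=\sum_i\xi_i\phi_i$ such that
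\[
\sum_i|\xi_i|\le M\qquad\text{and}\qquad\E_\nu\big[(1-b\tilde\sigma)^2\big]\le8\alpha .
\]
The functions can be sampled and evaluated in time $\poly(M)$ with the oracle.
\end{lemma}

Apply \cref{lem:local} with $\zeta^2$ at most, and within a constant factor of, $\alpha/(9\cdot4^rV)$. Let $t$ be the resulting dimension. Let $\pi:[d]\to\{0,1,\dots,t\}$ be a random map whose values are independent, equal to $0$ with probability $1/2$, and otherwise uniform in $[t]$. For $z\in\cube t$ put $z_0=1$ and
\[
\x^{\pi,z}=(z_{\pi(i)}x_i)_{i\in[d]} .
\]
Then $(\x^{\pi,z})^{\pi,z'}=\x^{\pi,zz'}$, where products of sign vectors are taken coordinatewise. For fixed $\pi$ and $z$, the map $\x\mapsto\x^{\pi,z}$ preserves $U$.

The polynomial $z\mapsto b(\x^{\pi,z})$ has degree at most $r$. Let $\kappa_{\pi,\x}$ and $\sigma_{\pi,\x}$ be given by \cref{lem:local} for this polynomial and the weight function $z\mapsto\nu(\x^{\pi,z})$. With $z$ uniform in $\cube t$, define
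\[
\sigma(\x)=\E_{\pi,z}\big[\sigma_{\pi,\x^{\pi,z}}(z)\big],\qquad\bar\kappa_\pi(\x,u)=\E_z\big[\kappa_{\pi,\x^{\pi,z}}(z,zu)\big],
\]
\[
(Tg)(\x)=\E_\pi\sum_{u\in\cube t\setminus\{\mathbf1\}}\bar\kappa_\pi(\x,u)\,g(\x^{\pi,u}).
\]
The number $\bar\kappa_\pi(\x,u)\in[0,1]$ does not depend on $b$, and it can be computed in time $2^{O(t)}$ with the oracle. The change of variables $\x\mapsto\x^{\pi,z}$ gives, for all functions $g$ and $g'$,
\begin{align}
\langle g,\sigma\rangle&=\E_{\pi,\x}\Big[2^{-t}\sum_zg(\x^{\pi,z})\,\sigma_{\pi,\x}(z)\Big],\label{eq:avg-sigma}\\
\langle g,Tg'\rangle&=\E_{\pi,\x}\Big[2^{-t}\sum_{z,z'}\kappa_{\pi,\x}(z,z')\,g(\x^{\pi,z})\,g'(\x^{\pi,z'})\Big].\label{eq:avg-T}
\end{align}
In particular, $T$ is self-adjoint. Part 1 of \cref{lem:local} gives $0\le b\sigma\le1$. Together with \eqref{eq:avg-sigma} for $g=\nu b$, it also gives
\begin{equation}\label{eq:good-sigma}
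\E_\nu[(1-b\sigma)^2]\le\E_\nu[1-b\sigma]\le3\alpha .
\end{equation}

\begin{claim}
For every integer $L\ge1$ there is $g$ with $\|g\|\le1$ and $\|\sigma-T^Lg\|\le2\zeta$.
\end{claim}

\begin{proof}
By \eqref{eq:avg-sigma}, Jensen's inequality, part 2 of \cref{lem:local} and \eqref{eq:avg-T}, every function $f$ satisfies
\[
\langle f,\sigma\rangle^2\le\zeta^2\big(\|f\|^2+\langle f,Tf\rangle\big).
\]
Write $\sigma=\sigma_++\sigma_-$, where $\sigma_+$ is the projection of $\sigma$ onto the eigenspaces of $T$ with eigenvalue greater than one. Taking $f=\sigma_-$ gives $\|\sigma_-\|^4\le2\zeta^2\|\sigma_-\|^2$, so $\|\sigma_-\|\le2\zeta$. Inverting $T^L$ on those eigenspaces gives $\sigma_+=T^Lg$ with $\|g\|\le\|\sigma_+\|\le\|\sigma\|\le1$.
\end{proof}

Take $L=\lceil t\ln d\rceil$ and $\Gamma=3\cdot2^{tL}$. Because the term $u=\mathbf1$ is absent from $T$, each step of the underlying walk adds noise, and $L$ steps mix completely. This lets us run the walk from any $\x$ to an endpoint chosen in advance.

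\begin{claim}
One can sample a seed $\omega$ that determines a uniformly distributed point $\x_\omega\in\cube d$ and a function $\phi_\omega:\cube d\to[0,1]$ such that, for all $g$ and all $\x$,
\[
(T^Lg)(\x)=\Gamma\cdot\E_\omega\big[g(\x_\omega)\,\phi_\omega(\x)\big].
\]
Sampling $\omega$ and evaluating $\phi_\omega$ take time $\poly(d,2^t)$ with the oracle.
\end{claim}

\begin{proof}
Let $u_1,\dots,u_L$ be independent and uniform in $\cube t\setminus\{\mathbf1\}$, and let $\pi_1,\dots,\pi_L$ be independent copies of $\pi$. Put $\x_0=\x$ and $\x_l=(\x_{l-1})^{\pi_l,u_l}$. Expanding the definition of $T$,
\begin{equation}\label{eq:walk}
(T^Lg)(\x)=(2^t-1)^L\cdot\E_{(u_l),(\pi_l)}\Big[g(\x_L)\prod_{l=1}^L\bar\kappa_{\pi_l}(\x_{l-1},u_l)\Big].
\end{equation}
Condition on $u_1,\dots,u_L$. The tuples $\Pi_i=(\pi_1(i),\dots,\pi_L(i))$, for $i\in[d]$, are independent. The $i$-th coordinate of $\x_L$ is $e_ix_i$, where $e_i=\prod_l(u_l)_{\pi_l(i)}$ depends only on $\Pi_i$. If $u_l$ has $n_l\ge1$ negative entries, then $e_i$ has mean
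\[
\beta=\prod_l(1-n_l/t),\qquad\text{and}\qquad0\le\beta\le(1-1/t)^L\le1/d .
\]
So the sign vector $(e_i)$ has density $\prod_i(1+\beta e_i)\le3$ with respect to $U$.

The seed $\omega$ consists of $u_1,\dots,u_L$, an independent uniform point $\x_\omega$, and, for each $i$, two samples of $\Pi_i$: one conditioned on $e_i=1$ and one conditioned on $e_i=-1$. Each of these events has probability at least $1/4$, so rejection sampling applies.

To evaluate $\phi_\omega(\x)$, set $e_i=x_i(\x_\omega)_i$ and use the stored sample of $\Pi_i$ with this sign. This determines $\pi_1,\dots,\pi_L$ and a walk from $\x_0=\x$ to $\x_L=\x_\omega$. Put
\[
\phi_\omega(\x)=\frac{(2^t-1)^L}{\Gamma}\prod_{i=1}^d(1+\beta e_i)\prod_{l=1}^L\bar\kappa_{\pi_l}(\x_{l-1},u_l)\in[0,1].
\]
For fixed $\x$, the vector $(e_i)$ is uniform, and given this vector the maps $\pi_l$ have the correct conditional law. The factor $\prod_i(1+\beta e_i)$ restores the law in \eqref{eq:walk}, which proves the identity.
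\end{proof}

\begin{proof}[Proof of \cref{lem:features}]
Draw $M=\lceil2\Gamma^2/(\tau\zeta^2)\rceil$ independent seeds $\omega_i$, and let $\phi_i=\phi_{\omega_i}$. Given $b$, let $g$ be as in the first claim and put $\xi_i=\Gamma g(\x_{\omega_i})/M$.

At every point, $\tilde\sigma=\sum_i\xi_i\phi_i$ is an average of $M$ independent unbiased estimates of $T^Lg$, each with second moment at most $\Gamma^2\|g\|^2\le\Gamma^2$. Hence $\|\tilde\sigma-T^Lg\|^2$ has expectation at most $\Gamma^2/M$. Also, $\sum_i|\xi_i|$ has expectation at most $\Gamma$. By Markov's inequality, with probability at least $1-\tau$ we have both $\|\tilde\sigma-T^Lg\|\le\zeta$ and $\sum_i|\xi_i|\le M$. In that case $\|\sigma-\tilde\sigma\|\le3\zeta$, and \eqref{eq:good-sigma} gives
\[
\E_\nu[(1-b\tilde\sigma)^2]\le2\E_\nu[(1-b\sigma)^2]+2\cdot4^rV\|\sigma-\tilde\sigma\|^2\le6\alpha+2\alpha .\qedhere
\]
\end{proof}

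\section{Removing the Outliers}\label{sec:outliers}

The next lemma makes no assumption about where the examples came from.

\begin{lemma}[Weak hypothesis or rare set]\label{lem:weak}
For integers $r,k\ge1$ and $\gamma\in(0,1)$ there is $Q=\exp\big(\poly(r,k,\log d,1/\gamma)\big)$ with the following property. Let $q$ be an explicitly given distribution over labeled points of $\cube d$, and suppose that $\E_q[yF(\x)]\ge\gamma$ for some $F\in\Rat_r$. With probability at least $1/2$, \cref{alg:weak} returns one of the following:
\begin{enumerate}
\item a function $g:\cube d\to[-1,1]$ with $\E_q[yg(\x)]\ge1/Q$;
\item a set $A\subseteq\cube d$ with $U(A)\le2^{-k}$ and $q(A)\ge\gamma/32$.
\end{enumerate}
On every input, the running time is polynomial in $Q$ and the input length, and the output is given as a Boolean circuit of size at most $Q$.
\end{lemma}

Put $n=\lceil32k/\gamma\rceil$. We use \cref{lem:features} with $V=2^n$, $\alpha=\gamma^2/1000$ and $\tau=1/(4n)$. Given its features, let $\phi_0=1$, and let $M'$ be the number of products $\phi_i(\x)\prod_{j\in I}x_j$ with $0\le i\le M$ and $|I|\le r$. Let $\psi(\x)\in\R^{M'}$ list these products divided by $M'$, so that $\|\psi(\x)\|_2\le1$. Put
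\[
R=M'(1+2^rM),\qquad\rho=\alpha/R^2,\qquad\Sigma=\E_\nu[\psi\psi^\top].
\]
From $\poly(V,M',1/\rho)$ fresh uniform points we estimate $\Sigma$ to within $\rho$ in operator norm, except with probability $1/(4n)$. The estimate is positive semidefinite. Adding $2\rho I$ to it gives a matrix $\widehat\Sigma$ with
\begin{equation}\label{eq:estimate}
\Sigma+\rho I\preceq\widehat\Sigma\preceq\Sigma+3\rho I .
\end{equation}

\begin{algorithm}[ht]
\caption{Filtering with adaptive features}\label{alg:weak}
\KwIn{A distribution $q$ over labeled points, and parameters $r,k,\gamma$}
$\nu\leftarrow1$ (the constant function), $Z\leftarrow1$\;
\For{$n$ rounds}{
Sample features for $\nu$, and form $\psi$ and $\widehat\Sigma$\;
$\theta\leftarrow1$ (the constant function)\;
\While{$\E_q[\theta\psi\psi^\top]\not\preceq5\widehat\Sigma$}{
Find $v$ with $\frac12\le\|v\|_2\le1$ and $\E_q[\theta\,(v^\top\psi)^2]\ge4v^\top\widehat\Sigma v$\;
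$\theta\leftarrow\theta\cdot\big(1-(v^\top\psi)^2\big)$\;
}
$\Delta\leftarrow\E_q[1-\theta]$\;
\lIf{$\Delta\le\gamma/4$}{\Return the $g\in\{\pm\theta\psi_j:j\in[M']\}$ that maximizes $\E_q[yg]$}
Let $\Delta'$ be $\Delta$ rounded up to a multiple of $\gamma/8$\;
$\nu\leftarrow(2-\theta)\,\nu$, \ $Z\leftarrow(1+\Delta'/4)\,Z$\;
}
\Return $A=\{\x:\nu(\x)\ge2^kZ\}$\;
\end{algorithm}

The functions $\theta$ and $\nu$ are defined on all of $\cube d$ and are stored as circuits. They satisfy $0\le\theta\le1$ and $1\le\nu\le V$. A suitable $v$ is found by an eigenvector computation. The gap between the constants $4$ and $5$ allows its entries to be rounded to $O(\log(M'/\rho))$ bits.

Fix $F=a/b$ as in the lemma. With probability at least $1/2$, both \eqref{eq:estimate} and the conclusion of \cref{lem:features} for $b$ hold in every round. The first three claims below assume this event.

\begin{claim}
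At the end of each while loop, $\E_\nu[1-\theta]\le\Delta/4$.
\end{claim}

\begin{proof}
Let $v_1,v_2,\dots$ be the vectors chosen in the loop. Pointwise, $1-\theta\le\sum_l(v_l^\top\psi)^2$. Step $l$ lowers $\E_q[\theta]$ by at least $4v_l^\top\widehat\Sigma v_l\ge4\E_\nu[(v_l^\top\psi)^2]$, and the total decrease is $\Delta$.
\end{proof}

\begin{claim}
If the algorithm returns a function $g$, then $\E_q[yg]\ge\gamma/(2RM')$.
\end{claim}

\begin{proof}
Let $\tilde\sigma$ be given by \cref{lem:features} in the last round. By Parseval's identity, the coefficient vectors of $a$ and $b$ have Euclidean norm at most $2^r$. So $1-b\tilde\sigma=v^\top\psi$ and $a\tilde\sigma=v'^\top\psi$ for vectors $v,v'$ of norm at most $R$. The stopping rule and \eqref{eq:estimate} give
\[
\E_q[\theta(1-b\tilde\sigma)^2]\le5v^\top\widehat\Sigma v\le5(8\alpha+3\rho R^2)=55\alpha\le\gamma^2/16 .
\]
By \eqref{eq:sandwich} and the Cauchy--Schwarz inequality, $\E_q[\theta\,|F-a\tilde\sigma|]\le\gamma/4$. Therefore
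\[
v'^\top\E_q[y\theta\psi]=\E_q[y\theta\,a\tilde\sigma]\ge\E_q[yF]-\Delta-\gamma/4\ge\gamma/2 .
\]
So some coordinate of $\E_q[y\theta\psi]$ has absolute value at least $\gamma/(2RM')$.
\end{proof}

\begin{claim}
If the algorithm returns a set $A$, then $U(A)\le2^{-k}$ and $q(A)\ge\gamma/32$.
\end{claim}

\begin{proof}
An update multiplies $\E[\nu]$ by $1+\E_\nu[1-\theta]\le1+\Delta'/4$. Hence $\E[\nu]\le Z$ throughout, and Markov's inequality gives $U(A)\le2^{-k}$.

In every round $\Delta>\gamma/4$, so $\Delta'\le3\Delta/2$. Since $\ln(2-\theta)\ge(1-\theta)\ln2$, the round increases $\E_q[\ln(\nu/Z)]$ by at least $(\ln2-3/8)\Delta\ge\gamma/16$. At the end, $\ln(\nu/Z)$ is at most $n$ on $A$ and at most $k$ outside $A$. Thus $n\gamma/16\le k+n\,q(A)$, and $q(A)\ge\gamma/16-k/n\ge\gamma/32$.
\end{proof}

\begin{claim}
The running time and the circuit size are as stated in \cref{lem:weak}.
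\end{claim}

\begin{proof}
We always have $\widehat\Sigma\succeq\rho I$. So each step of a while loop lowers $\E_q[\theta]$ by at least $\rho$, and the loop has at most $1/\rho$ steps.

Let $B=\poly(M',1/\rho)$. One evaluation of $\psi$, of $\theta$ or of the updated $\nu$ makes at most $B$ calls to the previous $\nu$ and performs at most $B$ arithmetic operations. The features use $\nu$ only in comparisons, so the values of $\psi$ and $\theta$ have at most $B$ bits, and those of $\nu$ have at most $nB$ bits. The recursion has depth $n$. Every function involved therefore has a circuit of size $B^{O(n)}=\exp(\poly(r,k,\log d,1/\gamma))$. This bound does not depend on $q$.
\end{proof}

\section{Finding a Low-Error Hypothesis}\label{sec:boosting}

We now boost. Every call to \cref{alg:weak} starts again from $\nu=1$, so the calls are not nested and we can afford quasipolynomially many of them.

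\begin{lemma}\label{lem:boost}
Let $S$ be any set of $N$ labeled points, let $F\in\Rat_r$, and put $\mathcal L=\frac1N\sum_{(\x,y)\in S}(1-yF(\x))/2$. There is an algorithm that, given $S,r,\eps,\gamma,\delta$, outputs with probability $1-\delta$ a function $h:\cube d\to\cube{}$ and a set $A^*\subseteq\cube d$ such that $U(A^*)\le\eps$ and
\[
\big|\{(\x,y)\in S:\x\notin A^*,\ h(\x)\ne y\}\big|\le\big((1+\gamma)\mathcal L+2\eps\big)N .
\]
Both $h$ and $A^*$ have circuits of size $Q'=\exp(\poly(r,\log(d/\eps),1/\gamma))$. The running time is $\poly(N,Q',\log(1/\delta))$.
\end{lemma}

\begin{proof}
Use \cref{lem:weak} with $\gamma'=\gamma/4$ in place of $\gamma$ and with $k=\lceil\log_2(512/(\eps^2\gamma))\rceil$. Put $\lambda=\eps/Q$. We maintain a function $P:\cube d\to[-1,1]$, initially zero, and a set $A^*$, initially empty. Let $\Eh$ denote $1/N$ times the sum over the examples of $S$ outside $A^*$. Let $w=1-yP(\x)\in[0,2]$, and note that $wy=y-P$. To \emph{update with $g$} means to replace $P$ by $P+\lambda g$, clipped to $[-1,1]$. In each iteration we do the first of the following that applies.
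\begin{enumerate}
\item If $\Eh[wyg]\ge\lambda$ for some $g\in\{\pm\sign P\}$, update with $g$.
\item If $\Eh[w]\ge\eps$, run \cref{alg:weak} $O(\log(Q/(\eps\gamma\delta)))$ times on the distribution $q$ proportional to $w$ on the remaining examples. If some run gives $g$ with $\E_q[yg]\ge1/Q$, update with $g$. Failing that, if some run gives a set $A$ with $q(A)\ge\gamma'/32$ and $U(A)\le2^{-k}$, add $A$ to $A^*$.
\item If nothing was changed, output $h=\sign P$ and $A^*$.
\end{enumerate}
The condition on $U(A)$ is tested by sampling, so we may also accept sets of measure up to $2^{1-k}$.

Every update has $\Eh[(y-P)g]\ge\lambda$ and $|g|\le1$, so it lowers $\Eh[(y-P)^2]$ by at least $\lambda^2$. This potential starts at one and does not increase when examples are removed. So there are at most $1/\lambda^2$ updates. Every addition to $A^*$ removes examples of total weight at least $\eps\gamma N/128$, hence at least $\eps\gamma N/256$ examples. So there are at most $256/(\eps\gamma)$ additions, and $U(A^*)\le\eps$. This also proves the bounds on time and circuit size.

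With probability $1-\delta$, all sampling tests are accurate, and step 2 makes a change whenever $\Eh[w]\ge\eps$ and $\E_q[yF]\ge\gamma'$. At termination we then have
\[
\Eh[wyF]\le\gamma'\,\Eh[w]+\eps .
\]
On the other hand, $\Eh[wyF]=\Eh[w]-\Eh[w(1-yF)]\ge\Eh[w]-4\mathcal L$. Together these give $\Eh[w]\le8\mathcal L+2\eps$, and so $\Eh[wyF]\le2\gamma\mathcal L+2\eps$. Since step 1 does not apply,
\[
\Eh[yh]\ge\Eh[|P|]-\lambda\ge\Eh[PF]-\eps=\Eh[yF]-\Eh[wyF]-\eps\ge\Eh[yF]-2\gamma\mathcal L-3\eps .
\]
Hence $\Eh[(1-yh)/2]\le\Eh[(1-yF)/2]+\gamma\mathcal L+2\eps\le(1+\gamma)\mathcal L+2\eps$.
\end{proof}

\begin{proof}[Proof of \cref{thm:general}]
Let $F\in\Rat_r$ attain $\opt_r$, and run \cref{lem:boost} on the contaminated sample. There are $\exp(\poly(Q'))$ circuits of size $Q'$, and $Q'$ does not depend on $N$. Take $N=\poly(Q',1/\eps)\cdot\log(2/\delta)$. By Hoeffding's inequality and a union bound, with probability $1-\delta$ the clean sample estimates the following to within $\eps$: the loss of $F$, the error of every circuit of size $Q'$, and the measure of every set recognized by such a circuit.

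Each adversarial example has loss at most one under $F$, so $\mathcal L\le\opt_r+\eta+\eps$. We count the mistakes of $h$ on the clean sample.
\begin{enumerate}
\item At most $\eta N$ clean examples were replaced by the adversary.
\item At most $2\eps N$ clean examples lie in $A^*$.
\item The other clean examples belong to the input and lie outside $A^*$. On these, $h$ makes at most $((1+\gamma)\mathcal L+2\eps)N$ mistakes.
\end{enumerate}
Thus $\err(h)\le(1+\gamma)\opt_r+(2+\gamma)\eta+7\eps$ with probability $1-2\delta$. Rescale $\eps$ and $\delta$.
\end{proof}

\section{Approximating Circuits by Rational Functions}\label{sec:circuits}

If $\E[|f-F|]\le\eps$ for some $F\in\Rat_r$, then $\opt_r\le\err(f)+\eps$. So it remains to construct such approximators. The constructions are those of \cite{New64,BRS95,Bei94}, and we include them to keep track of the size of the denominator.

Say that a polynomial $p$ is an \emph{$r$-representation} of $f:\cube d\to\cube{}$ on $G\subseteq\cube d$ if $\deg p\le r$, $|p|\le2^r$ on all of $\cube d$, and $fp\ge1$ on $G$.

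\begin{lemma}\label{lem:newman}
\begin{enumerate}
\item If $f$ has an $r$-representation on $G$ and $U(G)\ge1-\eps$, then $\E[|f-F|]\le3\eps$ for some $F\in\Rat_{O(r^2\log(2/\eps))}$.
\item Suppose that $f_1,\dots,f_m$ have $r$-representations on $G$, and that each function $g_c$, for $c\in\cube m$, has an $r'$-representation on $G$. Then $\x\mapsto g_{(f_1(\x),\dots,f_m(\x))}(\x)$ has an $O(mr^2(r'+m))$-representation on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $J\ge1$, let $\Phi(z)=\prod_{i=0}^r(z+2^i)^{2J}$. Then $\Phi\ge0$, and $\Phi(z)\ge1$ for $z\ge0$. For $1\le z\le2^r$, every ratio $|2^i-z|/(2^i+z)$ is at most $1$, and one of them is at most $1/3$. Hence $\Phi(-z)\le9^{-J}\Phi(z)$. If $p$ is an $r$-representation, then $\Phi(\pm p)$ has degree at most $8Jr^2$ and is bounded by $2^{8Jr^2}$.

For part 1, take $J=\lceil\log_2(2/\eps)\rceil$, $a=\Phi(p)-\Phi(-p)$ and $b=\Phi(p)+\Phi(-p)$. Everywhere, $|a|\le b$ and $b\ge1$. On $G$, $|f-a/b|\le2\cdot9^{-J}\le\eps$.

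For part 2, let $p_i$ represent $f_i$, let $p'_c$ represent $g_c$, and take $J=r'+m+1$. Consider
\[
p=2\sum_{c\in\cube m}p'_c\prod_{i=1}^m\Phi(c_ip_i).
\]
Fix a point of $G$ and let $E=\prod_i\Phi(|p_i|)\ge1$. The summand with $c=(f_1,\dots,f_m)$ has the desired sign and magnitude at least $E$. The other summands have total magnitude at most $2^{m+r'}9^{-J}E\le E/2$. The degree of $p$ and $\log_2\max|p|$ are both $O(mJr^2)$.
\end{proof}

For the $\AC$ parts of a circuit we use probabilistic polynomials.

\begin{theorem}[{\cite[Theorem 2]{HS19}}]\label{thm:prob}
Let $f$ be an $\AC$ circuit of size $s$ and depth $\ell$, and let $\eps\in(0,1/2)$. There is a distribution over real polynomials $p$ such that $\pr_p[p(\x)\ne f(\x)]\le\eps$ for every $\x$. Every $p$ in its support has degree, and logarithm of its maximum absolute value on the cube, at most $(\log s)^{O(\ell)}\log(1/\eps)$.
\end{theorem}

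\begin{proof}[Proof of \cref{thm:circuits}]
We allow the $m$ special gates to be threshold gates with integer weights of magnitude at most $W$. Let $f$ be the circuit. Divide the threshold gates into at most $\ell$ layers, so that each depends only on threshold gates in earlier layers.

If the outputs of the threshold gates are frozen to constants, every wire computes an $\AC$ function of size at most $s$ and depth at most $\ell$. There are at most $2^ms$ such functions. By \cref{thm:prob} with error $\eps/(2^ms)$ and averaging, we can fix polynomials that compute all of them exactly on one set $G$ with $U(G)\ge1-\eps$.

Consider a threshold gate with the earlier layers frozen. Substitute these polynomials into its linear form, take the threshold to be a half-integer, and multiply by two. This gives an $r_0$-representation of the gate on $G$, where
\[
r_0=(\log s)^{O(\ell)}\big(m+\log(sW/\eps)\big).
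\]
The output of the circuit with all layers frozen also has an $r_0$-representation on $G$.

Now unfreeze the layers from last to first, applying part 2 of \cref{lem:newman} each time. Every layer multiplies the parameter of the representation by $O(mr_0^2)$. So $f$ has an $(mr_0)^{O(\ell)}$-representation on $G$. By part 1, $\E[|f-F|]\le3\eps$ for some $F\in\Rat_r$ with $r=(m\log(sW/\eps))^{O(\ell^2)}$. Apply \cref{thm:general} and rescale $\eps$. Majority gates are the case $W=1$.
\end{proof}

By \cite{DDFS14}, every halfspace on $\cube d$ agrees, outside a set of measure $\eps$, with a halfspace whose weights are integers of magnitude at most $\sqrt d\cdot2^{O(\log^3(1/\eps))}$. Applying this with $\eps/m$ shows that threshold gates that read only input variables may have arbitrary weights.

\begin{proof}[Proof of \cref{cor:gaussian}]
We encode each coordinate by $n$ bits. Order $\cube n$ by coordinate sum, breaking ties lexicographically. Map $x\in\R$ to the string whose rank is $\lceil2^n\pr_{g\sim\mathcal N(0,1)}[g\le x]\rceil$. This sends $\mathcal N(0,1)$ to the uniform distribution, and it can be computed in time $\poly(n)$ outside a set of negligible probability. Let $\tilde x$ be the sum of the bits divided by $\sqrt n$. The pair $(x,\tilde x)$ is the quantile coupling, so $\E|x-\tilde x|=O(n^{-1/2})$ by the $L^1$ central limit theorem \cite{Ess58}.

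Let $p$ be one of the $m$ polynomials, normalized so that its Gaussian second moment is one. The Carbery--Wright inequality \cite{CW01} states that $\pr[|p|\le\tau]=O(r\tau^{1/r})$. Take $B=(2mrd/\eps)^C$ for a large constant $C$. Then the monomial coefficients of $p$ have $\ell_1$ norm at most $B^r$. Put $\tau=B^{-r}$ and $n=\lceil B^{Cr}\rceil$.

Except with probability $O(\eps/m)$, we have $|p(\x)|\ge\tau$, and $|x_i|\le B$ and $|x_i-\tilde x_i|\le n^{-1/4}$ for all $i$. These conditions imply $|p(\x)-p(\tilde\x)|\le\tau/2$. So, outside an event of probability $O(\eps/m)$, the polynomial $2p(\tilde\x)/\tau$ in the $dn$ bits has magnitude at least one and the same sign as $p(\x)$. It has degree at most $r$ and is bounded by $2^{O(r^2\log B)}$ everywhere.

Apply part 2 of \cref{lem:newman} with constant functions $g_c$, and then part 1. For the encoded examples this gives $\opt_{r'}\le\opt(\C)+O(\eps)$ with $r'=\poly(m,r,\log(d/\eps))$. Encoding a contaminated sample yields a contaminated sample over $\cube{dn}$, and $\log(dn)=O(r\log B)$. Now apply \cref{thm:general}.
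\end{proof}

\end{document}
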